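\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[T1]{fontenc}

\newtheorem{teo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\mQ}{{\mathbb Q}}
\newcommand{\mA}{{\mathbb A}}
\newcommand{\mP}{{\mathbb P}}
\newcommand{\mG}{{\mathbb G}}
\newcommand{\omQ}{{\overline{\mQ}}}
\newcommand{\ok}{{\overline{k}}}
\newcommand{\oD}{{\overline{D}}}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\sw}{{\rm sw}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\rH}{{\rm H}}
\newcommand{\rR}{{\rm R}}
\newcommand{\rW}{{\rm W}}
\newcommand{\rV}{{\rm V}}
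\newcommand{\rF}{{\rm F}}
\newcommand{\rP}{{\rm P}}
\newcommand{\cC}{{\mathscr C}}
\newcommand{\cD}{{\mathscr D}}
\newcommand{\cF}{{\mathscr F}}
\newcommand{\cG}{{\mathscr G}}
\newcommand{\cK}{{\mathscr K}}
\newcommand{\cL}{{\mathscr L}}
\newcommand{\cM}{{\mathscr M}}
\newcommand{\cN}{{\mathscr N}}
\newcommand{\cQ}{{\mathscr Q}}
\newcommand{\co}{{\mathscr O}}
\newcommand{\fF}{{\mathfrak F}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\crP}{{\check{\rP}}}
\newcommand{\cf}{{\check{f}}}
\newcommand{\cx}{{\check{x}}}
\newcommand{\cz}{{\check{z}}}
\newcommand{\cT}{{\check{T}}}
\newcommand{\ccK}{{\check{K}}}
\newcommand{\ctau}{{\check{\tau}}}
\newcommand{\cinfty}{{\check{\infty}}}
\newcommand{\czero}{{\check{0}}}
\newcommand{\tf}{{\widetilde{f}}}
\newcommand{\tE}{{\widetilde{E}}}

\begin{document}

\title{Local Fourier transform and restriction to discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

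\begin{abstract}
Abbes and Saito computed Laumon's local Fourier transform of an $\ell$-adic representation induced from a character, under a ramification hypothesis called the Legendre condition. We give a short proof of their theorem in its full generality. The isomorphism is the restriction from the Milnor fiber to disjoint discs on which the integrand is a Gaussian. This map is surjective by proper base change, and bijective by Laumon's formula for the rank.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}\label{intro1}
The local Fourier transforms of Laumon \cite{laumon} govern the local monodromy of the Fourier-Deligne transform of an $\ell$-adic sheaf on the affine line in characteristic $p\neq\ell$. They are defined by vanishing cycles and can seldom be computed. Laumon and Malgrange proposed a formula for tame direct images of Artin-Schreier sheaves (\cite{laumon} 2.6.3), which Fu \cite{fu} proved after inserting a quadratic character. Abbes and Saito (\cite{as} 3.7 and 3.9) obtained a formula that allows wildly ramified coverings and Artin-Schreier-Witt characters of any order. The purpose of this article is to give a short proof of their result.

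\subsection{}\label{intro2}
Our model is the usual treatment of an oscillatory integral $\int e^{i\varphi(u)}du$. Near a non-degenerate critical point $\xi$, one substitutes
\[
u=\xi+\varpi\theta,\qquad \varpi^{-2}=\tfrac12\varphi''(\xi).
\]
The phase becomes $\varphi(\xi)+\theta^2$ up to a small error, so $\xi$ contributes a Gaussian integral. Critical points whose distance is large compared with $|\varpi|$ contribute independently. We shall follow this recipe literally.

\subsection{}\label{intro3}
Let $k$ be a perfect field of characteristic $p>2$. Let $T$ and $\cT$ be the henselizations of two projective lines over $k$, with coordinates $x$ and $\cx$, at closed points $z$ and $\cz$. Consider a henselian trait $S$, finite and generically \'etale morphisms $f\colon S\to T$ and $\cf\colon S\to\cT$, and a $\omQ_\ell$-sheaf $\cG$ of rank $1$ on the generic point of $S$. Put $b=f^*x$ and $c=\cf^*\cx$, and suppose for the moment that $S$ has residue field $k$. The formula of Abbes and Saito reads
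\begin{equation}\label{intro3a}
\fF^{(z,\cz)}(f_*\cG)\simeq\cf_*\cD,\qquad
\cD=\cG\otimes\cL(bc)\otimes\cK\left(-\frac12\frac{dc}{db}\right)\otimes\cQ.
\end{equation}
Here $\cL$ is the Artin-Schreier sheaf, $\cK$ is the Kummer sheaf of order $2$, and $\cQ$ is the line of the quadratic Gauss sum. The main hypothesis is that $(\cG,b,c)$ is a {\em Legendre triple}. Roughly, this says that $-c\,db$ approximates the differential of the Witt vector defining the wild part of $\cG$, and that $f$ and $\cf$ are not too wild compared with $\cG$. The precise statement is theorem \ref{main}.

\subsection{}\label{intro4}
Let $t$ be a uniformizer of $S$ and $\Omega$ be a separable closure of its function field. The left hand side of \eqref{intro3a} is a group $\rH^1(Z_\Omega,\cM)$. The Milnor fiber $Z_\Omega$ is an algebraic form of the open unit disc over $\Omega$, with coordinate $u$, and the sheaf $\cM$ plays the role of the integrand. The approximate critical points are $u=t$ and its conjugates over $\cT$. We choose $\varpi\in\Omega$ such that
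\[
\varpi^{-2}=-\frac12\frac{db}{dt}\frac{dc}{dt}.
\]
On the closed disc $u=t+\varpi\theta$, Taylor's formula shows that $\cM$ reduces to $\cL(\theta^2)$, up to a constant factor. The cohomology of this reduction is $\cD$. Restriction to the disc and to its conjugates therefore defines a map
\[
\fF^{(z,\cz)}(f_*\cG)\longrightarrow\cf_*\cD.
\]
The conjugate discs are disjoint. The class of the Gaussian on one of them has compact support, so it extends to a class that vanishes on the others. Hence the map is surjective, and a comparison of ranks ends the proof.

\subsection{}\label{intro5}
Several of these ideas are due to Abbes and Saito: the quadratic approximation and the scale at which it holds (\cite{as} 2.12 and 4.11), the use of $\rH^1_c\simeq\rH^1$ for the Gaussian ({\em loc. cit.} 4.15), the disjointness of the conjugate discs (4.17), and the final count of ranks (5.2). We prove all that we need of them. The simplifications are the following.

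(i) To show that the conjugates contribute independently, they construct an equivariant model containing all the discs, by blowing up a product of ideals. They study its special fiber by rigid geometry or by a connectedness argument (4.16--4.18). We need no common model. Seen from one disc, all the others collapse to the point at infinity, where a class with compact support vanishes (\ref{disc}).

(ii) Their proof has two cases, according to the parity of a conductor. The odd case requires quadratic coverings in both variables and a descent (4.13--4.15 and 4.18). Taking $\varpi$ in $\Omega$ leaves only one case. The quadratic character in \eqref{intro3a} then appears as the ambiguity of the sign of $\varpi$.

(iii) They expand Witt vectors by means of universal polynomials and a truncated logarithm (2.7--2.12). We apply the ordinary Taylor formula to a single ghost component (\ref{taylor}).

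(iv) We work directly on the Milnor fiber, and we extend $\cM$ across the reduction of the disc by an explicit formula. Logarithmic products, the purity theorem and the spreading out of $\cG$ over a curve (4.4, 4.9, 4.11 and 5.3) are not needed.

Apart from the basic theorems of \'etale cohomology, we quote only the three numerical formulas for ranks and conductors stated in \ref{quoted}. All three are also ingredients of the proof in \cite{as}.

\subsection{}
Section \ref{calculus} contains the two computations with power series that we need. The theorem is stated in \S\ref{results}. Section \ref{nbc} treats the restriction of cohomology classes to discs, for an arbitrary sheaf. The proof is completed in \S\ref{proof}. We observe at the end that the hypotheses on slopes in (\cite{as} 3.9) follow from the other ones (\ref{slopes}).

\subsection{}
When the wild part of $\cG$ is an Artin-Schreier sheaf and $f$ and $\cf$ are tame, the phase can be made exactly quadratic by a Morse lemma. This is the method of Fu \cite{fu}, and of Rojas-Le\'on \cite{rojas}, who extended it to local convolutions. Sabbah \cite{sabbah} treated formal connections by blowing up. Statements of the same kind as \ref{surj} are used in the study of Lubin-Tate spaces, where they are deduced from the cohomology of adic spaces; see for instance (\cite{tsushima} \S4.1). The ghost map of \ref{taylor} is classical in explicit reciprocity laws (\cite{fontaine} 2.4.3). It appears in that role, together with the formula for its derivative, in (\cite{as} 8.11).

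\section*{Notation and conventions}

\subsection{}\label{not1}
Throughout, $k$ is a perfect field of characteristic $p>2$, $\ok$ is an algebraic closure of $k$, and $\ell\neq p$ is a prime. We choose injective characters $\psi_m\colon\mZ/p^{m+1}\mZ\to\omQ_\ell^\times$ $(m\geq0)$ with $\psi_m(p^m)=\psi_0(1)$.

Let $X$ be a $k$-scheme. A Witt vector $a\in\rW_{m+1}(\Gamma(X,\co_X))$ defines a torsor under $\mZ/p^{m+1}\mZ$, with equation $\rF(y)-y=a$. Its push-out by $\psi_m^{-1}$ is a smooth sheaf $\cL_m(a)$ of rank $1$. We write $\cL$ for $\cL_0$. This construction turns sums into tensor products, and $\cL_m(\rV^my)=\cL(y)$, where $\rV^my=(0,\dots,0,y)$. For a unit $y$ on $X$, the sheaf $\cK(y)$ is the push-out of the torsor of square roots of $y$ by the non-trivial character of $\{\pm1\}$.

\subsection{}\label{not2}
Our $\omQ_\ell$-sheaves come from the ring of integers of a finite extension of $\mQ_\ell$, and $\Lambda$ stands for a non-zero finite quotient of this ring. As usual, cohomology groups and stalks of nearby cycles are obtained from those with coefficients in $\Lambda$ by passing to the limit and extending scalars to $\omQ_\ell$.

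\subsection{}\label{not3}
The representation $\cQ=\rH^1_c(\mG_{m,\ok},\cK(x)\otimes\cL(x))$ of $\Gal(\ok/k)$ has dimension $1$, by the Grothendieck-Ogg-Shafarevich formula. Let $\theta$ be the coordinate of $\mA^1$. The wild inertia group at infinity acts on $\cL(\theta^2)$ without non-zero invariants. Hence we have, with coefficients in $\Lambda$ or in $\omQ_\ell$,
\begin{equation}\label{clean}
\rH^1_c(\mA^1_\ok,\cL(\theta^2))\stackrel{\sim}{\longrightarrow}\rH^1(\mA^1_\ok,\cL(\theta^2)).
\end{equation}
Over $\omQ_\ell$, the direct image of $\cL(\theta^2)$ by the map $x=\theta^2$ splits into an even and an odd part. The even part is $\cL(x)$, which has no cohomology. The odd part is the extension by zero of $\cK(x)\otimes\cL(x)$. So both groups in \eqref{clean} are identified with $\cQ$, and the involution $\theta\mapsto-\theta$ acts on them by $-1$.

\section{Taylor expansion of Witt vectors}\label{calculus}

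\subsection{}\label{series}
Let $y=\sum y_it^i$ be a Laurent series with coefficients in $k$ or in $\rW_{m+1}(k)$. We write $\ord(y)$ for its order in $t$, and $y'$, $y^{(j)}$ for its derivatives. For an indeterminate $h$, we have
\begin{equation}\label{seriesa}
y(t+th)=\sum_{j\geq0}y^{[j]}h^j,\qquad y^{[j]}=\sum_i\binom ijy_it^i.
\end{equation}
Thus $\ord(y^{[j]})\geq\ord(y)$ for all $j$. For $1\leq j<p$, we have $y^{[j]}=t^jy^{(j)}/j!$, and this series has order at least $\ord(ty')$. For $y\in k((t))^\times$, we put $\nu(y)=\ord(ty'/y)\geq0$.

\subsection{}\label{legendre}
Let $a=(a_0,\dots,a_m)\in\rW_{m+1}(k((t)))$ and $b,c\in k((t))$ be non-zero. Put
\[
\alpha=\sum_{i=0}^ma_i^{p^{m-i}-1}a'_i,\qquad n=-\ord(t\alpha),\qquad \epsilon=\alpha+cb'.
\]
Following (\cite{as} 2.13), one calls $(a,b,c)$ a {\em Legendre triple} when
\begin{gather}
p^{m-i}\ord(a_i)\geq-n\quad(0\leq i\leq m),\label{leg1}\\
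2\,\ord(\epsilon)\geq-n+\nu(c),\label{leg2}\\
2\nu(b)+p\nu(c)<(p-2)n.\label{leg3}
\end{gather}
We fix such a triple for the rest of this section, and put
\[
r=\tfrac12(n-\nu(c))\in\tfrac12\mZ.
\]
Condition \eqref{leg3} forces $n\geq1$, and it is equivalent to each of the inequalities
\begin{equation}\label{leg4}
n+\nu(b)<pr,\qquad \nu(b)+\nu(c)<(p-2)r.
\end{equation}
In particular, $0<r<n$. Condition \eqref{leg2} gives the first of the following relations, and the others follow from it:
\begin{equation}\label{leg5}
\begin{aligned}
\ord(t\epsilon)&>-r, &\qquad \ord(tb'c)&=-n,\\
\ord(bc)&=-n-\nu(b), &\qquad \ord(t^2b'c')&=-2r.
\end{aligned}
\end{equation}

\subsection{}\label{small}
We put $E=k[[t,h]][1/t]$ and $\tE=\rW_{m+1}(k)[[t,h]][1/t]$, so that $E=\tE/p\tE$. An element of either ring is called {\em small} if it involves only monomials $t^ih^j$ with $i+rj>0$. Sums and products of small elements are small. An element of $E$ is small as soon as its $p$-th power is.

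\begin{prop}\label{taylor}
All the components of the Witt vector
\[
\phi=a(t+th)-a+\rV^m\left(c\cdot\bigl(b(t+th)-b\bigr)+\tfrac12t^2b'c'h^2\right)\in\rW_{m+1}(E)
\]
are small.
\end{prop}

For $y\in E$, let $\widetilde y\in\tE$ be obtained by replacing each coefficient by its Teichm\"uller representative. Consider the last ghost component
\[
w\colon\rW_{m+1}(E)\to\tE,\qquad w(y_0,\dots,y_m)=\sum_{i=0}^mp^i\,\widetilde y_i^{\,p^{m-i}}.
\]
Since $p^{m+1}=0$ in $\tE$, any other liftings of the $y_i$ give the same result. Hence $w$ is additive and commutes with the substitution of $t+th$ for $t$. We write $p^my$ for $w(\rV^my)=p^m\widetilde y$.

It suffices to prove that $w(\phi)$ is small. Indeed, suppose that $w(\phi)$ and $\phi_0,\dots,\phi_{i-1}$ are small. Then $w(\phi)-\sum_{j<i}p^j\widetilde\phi_j^{\,p^{m-j}}$ is small, and it is congruent to $p^i\widetilde\phi_i^{\,p^{m-i}}$ modulo $p^{i+1}$. So $\phi_i^{p^{m-i}}$ is small, and so is $\phi_i$.

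The Laurent series $A=w(a)$ satisfies $A'=p^m\alpha$, and $\ord(A)\geq-n$ by \eqref{leg1}. We have
\begin{equation}\label{taylora}
w(\phi)=\sum_{j\geq1}\bigl(A^{[j]}+p^mc\,b^{[j]}\bigr)h^j+\tfrac12p^mt^2b'c'h^2,
\end{equation}
and we must check that the coefficient of $h^j$ has order $>-jr$. For $j\geq p$, its order is at least $-n-\nu(b)>-pr$, by \eqref{leg5} and \eqref{leg4}. For $1\leq j<p$, the Leibniz rule gives
\[
A^{[j]}+p^mc\,b^{[j]}=p^m\frac{t^j}{j!}\bigl(\alpha^{(j-1)}+cb^{(j)}\bigr)
=p^m\frac{t^j}{j!}\Bigl(\epsilon^{(j-1)}-\sum_{i=1}^{j-1}\binom{j-1}{i}c^{(i)}b^{(j-i)}\Bigr).
\]
The term containing $\epsilon$ has order at least $\ord(t\epsilon)>-r$. The sum over $i$ is empty for $j=1$. For $j=2$, its contribution cancels the last term of \eqref{taylora}. For $j\geq3$, its contribution has order at least $\ord(t^2b'c')=-2r>-jr$. This proves the proposition.

\begin{lem}\label{separation}
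Let $y$ be $b$ or $c$, and let $h$ be a non-zero element of a complete valued extension of $k((t))$, with $\ord(h)\geq r$. Then $y(t+th)\neq y(t)$.
\end{lem}

In the sum $\sum_{j\geq1}y^{[j]}h^j$, the first term has order $\ord(y)+\nu(y)+\ord(h)$. The terms with $1<j<p$ have larger order by \ref{series}. Those with $j\geq p$ have order at least $\ord(y)+p\,\ord(h)$, which is also larger, because $\nu(y)<(p-1)r$ by \eqref{leg4}. So the sum is not zero.

\section{Local Fourier transform of an induced character}\label{results}

\subsection{}\label{lft}
Let $\rP$ and $\crP$ be projective lines over $k$ with coordinates $x$ and $\cx$. We denote by $\infty$ the pole of $x$, and by $\czero$ and $\cinfty$ the zero and the pole of $\cx$. Fix closed points $z\in\rP$ and $\cz\in\crP$. Let $T$ and $\cT$ be the corresponding henselian traits, with generic points $\tau$ and $\ctau$.

Let $\cF$ be a $\omQ_\ell$-sheaf on $\tau$. Extend the sheaf $\pr_1^*\cF\otimes\cL(x\cx)$ by zero from $\tau\times_k\ctau$ to $T\times_k\ctau$, and form its nearby cycles for the projection $T\times_k\cT\to\cT$. The {\em local Fourier transform} $\fF^{(z,\cz)}(\cF)$ is the restriction to $z\times_k\ctau$ of their cohomology sheaf of degree $1$. The definition is usually given with vanishing cycles (\cite{laumon} 2.4.2.3, \cite{as} 3.4). The two agree, since the sheaf is zero along $z\times_k\cT$.

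\subsection{}\label{data}
Let $S$ be a henselian trait over $k$, with generic point $\eta=\Spec(K)$, residue field $k'$ and uniformizer $t$. Let $f\colon S\to T$ and $\cf\colon S\to\cT$ be finite $k$-morphisms, \'etale at $\eta$. We put $b=f^*x\in K$ and $c=\cf^*\cx\in K$. The composition $S\to T\to z$ and the morphism $\cf$ define
\[
\tf\colon S\to z\times_k\cT,
\]
which is just $\cf$ when $z$ is rational.

The completion of $K$ is $k'((t))$. Let $\cG$ be a $\omQ_\ell$-sheaf of rank $1$ on $\eta$. One says that $(\cG,b,c)$ is a {\em Legendre triple} (\cite{as} 2.16) if, over $k'((t))$, we can write
\begin{equation}\label{dataa}
\cG\simeq\cG_{\rm t}\otimes\cL_m(a),
\end{equation}
where $\cG_{\rm t}$ is tamely ramified and $(a,b,c)$ satisfies the conditions of \ref{legendre}.

\begin{teo}[Abbes-Saito, \cite{as} 3.7 and 3.9]\label{main}
In the situation of \ref{data}, suppose that $(\cG,b,c)$ is a Legendre triple and that we are in one of the following cases:

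{\rm (i)}\ $z\neq\infty$;

{\rm (ii)}\ $(z,\cz)=(\infty,\czero)$, and $f_*\cG$ has only slopes $<1$;

{\rm (iii)}\ $(z,\cz)=(\infty,\cinfty)$, and $f_*\cG$ has only slopes $>1$.

\noindent Then $\cz=\cinfty$ in case {\rm (i)}, and in every case there is a canonical isomorphism
\begin{equation}\label{maina}
\fF^{(z,\cz)}(f_*\cG)\stackrel{\sim}{\longrightarrow}\tf_*\cD,\qquad
\cD=\cG\otimes\cL(bc)\otimes\cK\left(-\frac12\frac{dc}{db}\right)\otimes\cQ.
\end{equation}
\end{teo}

\subsection{}\label{quoted}
The proof, given in \S\ref{proof}, uses three known formulas for ranks and Swan conductors.

(a) (\cite{laumon} 2.4.3). For a $\omQ_\ell$-sheaf $\cF$ on $\tau$, the rank of $\fF^{(z,\cz)}(\cF)$ is
\[
\begin{array}{ll}
\sw(\cF)+\rk(\cF)&\text{if $z\neq\infty$ is rational and $\cz=\cinfty$},\\
\rk(\cF)-\sw(\cF)&\text{if $(z,\cz)=(\infty,\czero)$ and the slopes of $\cF$ are $<1$},\\
\sw(\cF)-\rk(\cF)&\text{if $(z,\cz)=(\infty,\cinfty)$ and the slopes of $\cF$ are $>1$}.
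\end{array}
\]
Laumon states the first case for $z=0$. A translation of $x$ only twists the transform by a sheaf of rank $1$.

(b) (\cite{bry} corollary to theorem 1, \cite{kato} 3.2). If a Witt vector $a$ satisfies \eqref{leg1} with $n=-\ord(t\alpha)\geq1$, then $\cL_m(a)$ has Swan conductor $n$.

(c) (\cite{serre} III \S7 and VI \S2). If $f$ is totally ramified of degree $e$, and $\pi$ is a uniformizer of $T$, then $\pi'=d\pi/dt$ generates the different of $f$, and
\[
\sw(f_*\cG)+e=\sw(\cG)+1+\ord(\pi').
\]

\section{Nearby cycles on discs}\label{nbc}

\subsection{}\label{discs}
Let $\Omega$ be a separable closure of a henselian discrete valuation field over $k$, with residue field $k$. Let $\co$ be the valuation ring of $\Omega$, $\fm$ be its maximal ideal and $\ok=\co/\fm$. We denote by $Z$ the henselization of $\Spec(\co[u])$ at the maximal ideal $(\fm,u)$. The subscripts $\Omega$ and $\ok$ indicate the generic and the special fiber of an $\co$-scheme.

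For $\xi,\varpi\in\fm$ with $\varpi\neq0$, the {\em disc} $D=D(\xi,\varpi)$ is the closed subscheme of the affine line $\mA^1_Z$, with coordinate $\theta$, defined by
\[
u=\xi+\varpi\theta.
\]
It is pro-\'etale over $\Spec(\co[\theta])$, and we have $D_\Omega=Z_\Omega$ and $D_\ok=\Spec(\ok[\theta])$. Two discs $D(\xi,\varpi)$ and $D(\xi_1,\varpi_1)$ are called {\em disjoint} if
\[
\ord(\xi_1-\xi)<\min(\ord(\varpi),\ord(\varpi_1)).
\]

Let $\cM$ be a sheaf of $\Lambda$-modules on $Z_\Omega$ and $j\colon Z_\Omega\to D$ be the inclusion. The complex of nearby cycles $\Psi_D(\cM)$ is the restriction of $\rR j_*\cM$ to $D_\ok$. We have a restriction map
\begin{equation}\label{rho}
\rho_D\colon\rH^1(Z_\Omega,\cM)=\rH^1(D,\rR j_*\cM)\longrightarrow\rH^1(D_\ok,\Psi_D(\cM)).
\end{equation}

\begin{prop}\label{disc}
For every disc $D$, there is a homomorphism
\[
\iota_D\colon\rH^1_c(D_\ok,\Psi_D(\cM))\longrightarrow\rH^1(Z_\Omega,\cM),
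\]
functorial in $\cM$, with the following properties:

{\rm (i)}\ $\rho_D\circ\iota_D$ is the map that forgets supports;

{\rm (ii)}\ $\rho_{D_1}\circ\iota_D=0$ for every disc $D_1$ disjoint from $D$.
\end{prop}

Write $D=D(\xi,\varpi)$, and let $\oD\subset\mP^1_Z$ be defined by $(u-\xi)X_0=\varpi X_1$. Its generic fiber is $Z_\Omega$, and $D$ is the open subscheme where $X_0$ is invertible. Its fiber over the closed point of $Z$ is $\mP^1_\ok=D_\ok\cup\{\infty\}$. Let $\cC$ be the derived direct image of $\cM$ on $\oD$. Since $Z$ is local and henselian, the proper base change theorem (\cite{sga4} XII 5.5) gives
\[
\rH^1(Z_\Omega,\cM)=\rH^1(\oD,\cC)\stackrel{\sim}{\longrightarrow}\rH^1(\mP^1_\ok,\cC).
\]
Under this identification, $\rho_D$ is the restriction to $D_\ok$. We define $\iota_D$ as the first arrow of the exact sequence
\begin{equation}\label{disca}
\rH^1_c(D_\ok,\cC)\longrightarrow\rH^1(\mP^1_\ok,\cC)\longrightarrow\rH^1(\cC_\infty).
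\end{equation}
Property (i) is then clear.

On $D_1=D(\xi_1,\varpi_1)$, with coordinate $\theta_1$, we have $u-\xi=(\xi_1-\xi)g$, where
\[
g=1+\frac{\varpi_1}{\xi_1-\xi}\theta_1.
\]
By disjointness, $g=1$ and $\varpi/(\xi_1-\xi)=0$ on $D_{1,\ok}$. Hence the homogeneous coordinates $(\varpi/(\xi_1-\xi):g)$ define a $Z$-morphism $q$ from an open neighborhood of $D_{1,\ok}$ in $D_1$ to $\oD$, and $q$ maps $D_{1,\ok}$ to the point $\infty$. Therefore $\rho_{D_1}$ factors as
\[
\rH^1(\oD,\cC)\to\rH^1(\cC_\infty)\to\rH^1(D_{1,\ok},q^*\cC)\to\rH^1(D_{1,\ok},\Psi_{D_1}(\cM)),
\]
where the last arrow is induced by the base change morphism. So (ii) follows from \eqref{disca}.

\begin{cor}\label{surj}
Let $D_1,\dots,D_d$ be pairwise disjoint discs. Suppose that, for each $i$, the map $\rH^1_c(D_{i,\ok},\Psi_{D_i}(\cM))\to\rH^1(D_{i,\ok},\Psi_{D_i}(\cM))$ is bijective. Then
\[
(\rho_{D_i})_i\colon\rH^1(Z_\Omega,\cM)\longrightarrow\bigoplus_{i=1}^d\rH^1(D_{i,\ok},\Psi_{D_i}(\cM))
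\]
has a section, functorial in such sheaves $\cM$.
\end{cor}

On the $i$-th summand, take $\iota_{D_i}\circ(\rho_{D_i}\circ\iota_{D_i})^{-1}$.

\section{Proof of theorem \ref{main}}\label{proof}

\subsection{}\label{reductions}
We keep the assumptions of \ref{main} and the notation of \ref{legendre}. By \eqref{leg5}, we have
\begin{equation}\label{ordc}
-\ord(c)=n+1+\ord(b').
\end{equation}
In case (i), $b$ is regular on $S$, so $c$ has a pole and $\cz=\cinfty$. Thus $\cz$ is rational in all cases.

We may assume that $k'=k$. Indeed, $S$ is canonically a $k'$-scheme, and $\tf$ factors through the finite \'etale covering $\cT_{k'}\to z\times_k\cT$. Nearby cycles commute with finite direct images. So a geometric stalk of $\fF^{(z,\cz)}(f_*\cG)$ is a direct sum indexed by the geometric points of $S$ above a given geometric point over $z$. The fundamental group of $z\times_k\ctau$ permutes the summands transitively. The stabilizer of a summand is the fundamental group of $\ctau_{k'}$, and this summand is the local Fourier transform attached to the same data over $k'$. Hence both sides of \eqref{maina} are the direct images of their analogues over $k'$.

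From now on $k'=k$. Then $z$ is rational, $\tf=\cf$, and $t$ identifies $S$ with the henselization of $\mA^1_k$ at the origin.

We may also assume that $a\in\rW_{m+1}(K)$. Indeed, truncating the components of $a$ at a sufficiently high order preserves the conditions of \ref{legendre}. It changes $a$ by a Witt vector with components in $tk[[t]]$, and such a vector lies in the image of $\rF-1$. As $K$ and $k((t))$ have the same absolute Galois group, \eqref{dataa} then holds over $K$.

\begin{lem}\label{rank}
The rank of $\fF^{(z,\cz)}(f_*\cG)$ is $\deg(\cf)$.
\end{lem}

Put $e=\deg(f)=\rk(f_*\cG)$. We have $\sw(\cG)=n$ by \ref{quoted}(b). We apply \ref{quoted}(c) with $\pi=b-x(z)$ if $z\neq\infty$, and with $\pi=1/b$ if $z=\infty$. Then $\ord(\pi')$ is $\ord(b')$ in the first case and $\ord(b')+2e$ in the second. So \eqref{ordc} becomes
\begin{equation}\label{ranka}
-\ord(c)=\begin{cases}\sw(f_*\cG)+e&\text{if }z\neq\infty,\\ \sw(f_*\cG)-e&\text{if }z=\infty.\end{cases}
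\end{equation}
The degree of $\cf$ is $-\ord(c)$ if $\cz=\cinfty$, and $\ord(c)$ if $\cz=\czero$. We conclude by \ref{quoted}(a).

\subsection{}\label{milnor}
Let $\Omega$ be a separable closure of $K$, and let $\co$ and $Z$ be as in \ref{discs}. We regard the function field $\ccK$ of $\cT$ as a subfield of $K$ by means of $\cf$, so that $\cx=c$. We denote by $G_K\subset G_\ccK$ the Galois groups of $\Omega$ over $K$ and $\ccK$. The group $G_\ccK$ acts on $Z$ through its action on $\co$, and fixes $u$.

The scheme $Z$ is the henselization of $S\times_k\Spec(\co)$ at the point above the two closed points, and $u=\pr_1^*(t)$. For $y\in K$, we write $y(u)$ for the function $\pr_1^*(y)$ on $Z[1/u]$, while $y$ itself denotes a constant in $\Omega$. Let $\cM$ be the extension by zero, from $Z_\Omega[1/u]$ to $Z_\Omega$, of the $G_\ccK$-equivariant sheaf
\[
\pr_1^*\cG\otimes\cL(c\cdot b(u)).
\]
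The stalks of nearby cycles are the cohomology groups of Milnor fibers (\cite{sga7} XIII 2.1.4). Together with the projection formula for the finite morphism $f$, this gives an identification of representations of $G_\ccK$
\begin{equation}\label{milnora}
\fF^{(z,\cz)}(f_*\cG)_\Omega=\rH^1(Z_\Omega,\cM).
\end{equation}
The stalk of $\cM$ at the point $u=t$ is the representation $M=(\cG\otimes\cL(bc))_\Omega$ of $G_K$.

We choose a square root $\delta\in\Omega$ of $-\frac12\frac{dc}{db}$, and put
\[
\varpi=(b'\delta)^{-1},\qquad D=D(t,\varpi).
\]
Then $\varpi^{-2}=-\frac12b'c'$, so $\ord(\varpi)=r+1$ by \eqref{leg5}. The character $\kappa(\sigma)=\sigma(\delta)/\delta$ of $G_K$ is that of the sheaf $\cK(-\frac12\frac{dc}{db})$. Since $\theta=(u-t)b'\delta$, the action of $G_K$ on $Z$ lifts to $D$, with
\begin{equation}\label{sign}
\sigma(\theta)=\kappa(\sigma)\theta.
\end{equation}
This action preserves the function $\theta^2$ and the section $\theta=0$.

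\begin{prop}\label{gauss}
With coefficients in $\Lambda$, there is a canonical $G_K$-equivariant isomorphism $\Psi_D(\cM)\simeq M\otimes\cL(\theta^2)$ on $D_\ok$.
\end{prop}

Put $h=(\varpi/t)\theta$, so that $u=t+th$ and $\theta^2=-\frac12t^2b'c'h^2$. The constant $\varpi/t$ has order $r>0$. Let $\Spec(B)$ be the open subscheme of $D$ where $1+h$ is invertible. It contains $D_\ok$, and its generic fiber is $Z_\Omega[1/u]$. Consider the Witt vector
\[
\phi=a(u)-a+\rV^m\bigl(c\cdot(b(u)-b)-\theta^2\bigr)\in\rW_{m+1}(B[1/t]).
\]
We claim that its components lie in $t^{1/2}B$. The ring $B$ is flat over $\co$; let $\widehat B$ be its $t$-adic completion. As $h^2\in tB$, the series in $E$ can be summed in $\widehat B[1/t]$, and for $y\in K$ the sum of $y(t+th)$ is $y(u)$. So $\phi$ is the sum of the Witt vector of \ref{taylor}. The monomial $t^ih^j$ is the product of $\theta^j$ and a constant of order $i+rj\in\frac12\mZ$. Hence the sum of a small series lies in $t^{1/2}\widehat B$. The inverse image of this module in $B[1/t]$ is $t^{1/2}B$, which proves the claim.

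Let us forget the Galois actions for a moment. The sheaves attached to constants in $\Omega$ are then trivial. Over the strict henselization of $S$, the tame sheaf $\cG_{\rm t}$ is the Kummer sheaf $\cK_\chi(t)$ of a character $\chi\colon\mu_N(\ok)\to\Lambda^\times$, with $N$ prime to $p$. Therefore we have on $Z_\Omega[1/u]$
\[
\cM\simeq\cK_\chi(1+h)\otimes\cL_m(\phi)\otimes\cL(\theta^2).
\]
By the claim, the right hand side defines a smooth sheaf $\cN$ on $\Spec(B)$. Its restriction to $D_\ok$ is $\cL(\theta^2)$, because $h$ and $\phi$ vanish there. By the local acyclicity of smooth morphisms (\cite{sga4} XV 2.1), the canonical map $\cN|D_\ok\to\Psi_D(\cM)$ is an isomorphism.

Thus $\Psi_D(\cM)$ is a sheaf isomorphic to $\cL(\theta^2)$, and pull-back by the section $\theta=0$ gives a $G_K$-equivariant isomorphism from its stalk at the origin onto $M$. The stalk of $\cL(\theta^2)$ at the origin is $\Lambda$, with trivial action. Since $D_\ok$ is connected and the sheaves have rank $1$, the isomorphism of stalks extends in exactly one way to an isomorphism $\Psi_D(\cM)\simeq M\otimes\cL(\theta^2)$. By uniqueness, this extension is $G_K$-equivariant and compatible with change of $\Lambda$.

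\begin{cor}\label{line}
With coefficients in $\omQ_\ell$, the representation $\rH^1(D_\ok,\Psi_D(\cM))$ of $G_K$ is canonically isomorphic to $\cD_\Omega$.
\end{cor}

By \ref{gauss} and \ref{not3}, the underlying space is $M\otimes\cQ$. The group $G_K$ acts on $D_\ok=\mA^1_\ok$ through its action on $\ok$ and the sign \eqref{sign}. As $\theta\mapsto-\theta$ acts on $\cQ$ by $-1$, the representation is $M\otimes\kappa\otimes\cQ=\cD_\Omega$.

Here $\delta$ serves as a basis of the stalk of $\cK(-\frac12\frac{dc}{db})$. Replacing $\delta$ by $-\delta$ changes the signs of both this basis and $\theta$, so the isomorphism is unchanged. Replacing $t$ by another uniformizer multiplies $\theta=(u-t)b'\delta$ by a unit on $Z$ with residue $1$. This changes neither $D$ nor the coordinate on $D_\ok$. Finally, the isomorphism of \ref{gauss} was characterized without reference to \eqref{dataa}.

\subsection{}\label{end}
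We can now complete the proof of \ref{main}. By \eqref{milnora} and \ref{line}, the restriction $\rho_D$ is a $G_K$-equivariant map from $\fF^{(z,\cz)}(f_*\cG)_\Omega$ to $\cD_\Omega$. Frobenius reciprocity turns it into a canonical $G_\ccK$-equivariant map
\begin{equation}\label{enda}
\fF^{(z,\cz)}(f_*\cG)_\Omega\longrightarrow\Ind_{G_K}^{G_\ccK}\cD_\Omega=(\cf_*\cD)_\Omega.
\end{equation}
Its components are the maps $\rho_D\circ\sigma^{-1}$, where $\sigma$ runs through representatives of $G_\ccK/G_K$. By transport of structure, they are identified with the restrictions to the conjugate discs $D(\sigma(t),\sigma(\varpi))$.

These discs are pairwise disjoint. Indeed, an element $\sigma$ of $G_\ccK$ is a $k$-linear isometry of $\Omega$, so it sends each $y\in K$ to $y(\sigma(t))$. If $\sigma\notin G_K$, we thus have $\sigma(t)\neq t$ and $c(\sigma(t))=c(t)$. Lemma \ref{separation} gives $\ord(\sigma(t)/t-1)<r$, that is,
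\[
\ord(\sigma(t)-t)<r+1=\ord(\varpi)=\ord(\sigma(\varpi)).
\]

By \ref{gauss} and \eqref{clean}, the hypothesis of \ref{surj} holds for $D$, and hence for its conjugates. The sections provided by \ref{surj} are compatible with change of $\Lambda$, so \eqref{enda} is surjective. Its source and its target both have dimension $\deg(\cf)$, by \ref{rank}. It is therefore an isomorphism, and the theorem is proved.

\begin{rema}\label{slopes}
The conditions on slopes in \ref{main}(ii) and (iii) can be omitted; for tame $f$, this is (\cite{as} 3.10). Suppose that $(\cG,b,c)$ is a Legendre triple and that $z=\infty$. We may assume $k'=k$. Let $F$ be the function field of $T$, $e=[K:F]$ and $G_F=\Gal(\Omega/F)$. The Herbrand function of $K/F$ is
\[
\varphi(v)=\frac1e\sum_\sigma\min\bigl(v,\ord(\sigma(t)/t-1)\bigr)\qquad(v\geq0),
\]
where $\sigma$ runs through the $F$-embeddings of $K$ in $\Omega$. The upper ramification groups satisfy $G_F^{\varphi(v)}\cap G_K=G_K^v$ (\cite{serre} IV \S3; see the appendix of \cite{deligne} for non-Galois extensions).

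Lemma \ref{separation} for $y=b$ shows that $\ord(\sigma(t)/t-1)<r<n$ when $\sigma$ is not the inclusion. The sum of the $\ord(\sigma(t)-t)$ over these $\sigma$ is the order of the different. Hence $e\varphi(n)=\sw(f_*\cG)$, by \ref{quoted}(c). On the other hand, $G_K^n$ acts non-trivially on $\cG$, so the normal subgroup $G_F^{\varphi(n)}$ has no non-zero invariants in $f_*\cG$. Thus all the slopes of $f_*\cG$ are at least their mean $\varphi(n)$, and they are all equal. By \eqref{ranka}, their common value is $1-\ord(c)/e$. It is $<1$ if $\cz=\czero$, and $>1$ if $\cz=\cinfty$.
\end{rema}

\begin{thebibliography}{99}

\bibitem{as} A. Abbes and T. Saito, {\em Local Fourier transform and epsilon factors}, Compos. Math. {\bf 146} (2010), 1507--1551; arXiv:0809.0180.

\bibitem{sga4} M. Artin, A. Grothendieck and J.-L. Verdier, {\em Th\'eorie des topos et cohomologie \'etale des sch\'emas} (SGA 4), tome 3, Lecture Notes in Math. {\bf 305}, Springer, 1973.

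\bibitem{bry} J.-L. Brylinski, {\em Th\'eorie du corps de classes de Kato et rev\^etements ab\'eliens de surfaces}, Ann. Inst. Fourier {\bf 33} (1983), 23--38.

\bibitem{deligne} P. Deligne, {\em Les corps locaux de caract\'eristique $p$, limites de corps locaux de caract\'eristique $0$}, in Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, 1984, 119--157.

\bibitem{sga7} P. Deligne and N. Katz, {\em Groupes de monodromie en g\'eom\'etrie alg\'ebrique} (SGA 7 II), Lecture Notes in Math. {\bf 340}, Springer, 1973.

\bibitem{fontaine} J.-M. Fontaine, {\em Repr\'esentations $p$-adiques des corps locaux I}, in The Grothendieck Festschrift II, Birkh\"auser, 1990, 249--309.

\bibitem{fu} L. Fu, {\em Calculation of $\ell$-adic local Fourier transformations}, Manuscripta Math. {\bf 133} (2010), 409--464; arXiv:math/0702436.

\bibitem{kato} K. Kato, {\em Swan conductors for characters of degree one in the imperfect residue field case}, Contemp. Math. {\bf 83} (1989), 101--131.

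\bibitem{laumon} G. Laumon, {\em Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil}, Publ. Math. IH\'ES {\bf 65} (1987), 131--210.

\bibitem{rojas} A. Rojas-Le\'on, {\em Explicit local multiplicative convolution of $\ell$-adic sheaves}, Rev. Mat. Iberoam. {\bf 34} (2018), 1373--1386.

\bibitem{sabbah} C. Sabbah, {\em An explicit stationary phase formula for the local formal Fourier-Laplace transform}, Contemp. Math. {\bf 474} (2008), 309--330; arXiv:0706.3570.

\bibitem{serre} J.-P. Serre, {\em Corps locaux}, Hermann, 1968.

\bibitem{tsushima} T. Tsushima, {\em On non-abelian Lubin-Tate theory for ${\rm GL}(2)$ in the odd equal characteristic case}, arXiv:1604.08857.

\end{thebibliography}

\end{document}
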